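# A short proof of the quasi-isometric rigidity of minsquare subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genevois proved that quasi-isometries between graph products of finite groups coarsely preserve the cosets of minsquare subgroups, and that these cosets are, up to finite Hausdorff distance, exactly the eccentric subspaces. We give a short proof of both theorems from the normal form for graph products. It uses no hyperplanes, convex hulls or quasi-median geometry.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with a non-trivial finite group $G_v$ at each vertex. The *graph product* $G$ is the free product of the $G_v$, modulo the relations $[G_u,G_v]=1$ for adjacent $u,v$. Right-angled Coxeter groups are the case $G_v=\mathbb Z/2$. We identify an induced subgraph $\Lambda$ with its vertex set, and write $\langle\Lambda\rangle$ for the subgroup generated by the $G_v$ with $v\in\Lambda$.

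A *non-edge* is a pair of distinct non-adjacent vertices. Two sets of vertices are *joined* if every vertex of one is adjacent to every vertex of the other. An (induced) *square* is the union of two joined non-edges, called its *diagonals*. A subgraph is *square-complete* if it contains every square of which it contains a diagonal. It is *minsquare* if it is minimal among the square-complete subgraphs that contain a square. A *minsquare coset* is a coset $g\langle\Lambda\rangle$ with $\Lambda$ minsquare.

**Theorem A** (Genevois [G22, Theorem 1.1]). *Let $\Phi\colon G_1\to G_2$ be a quasi-isometry between graph products of finite groups over finite graphs. Then $\Phi$ sends every minsquare coset of $G_1$ to within finite Hausdorff distance of a minsquare coset of $G_2$.*

Let $X$ be the Cayley graph of $G$ for the generating set $\bigcup_v (G_v\setminus\{1\})$. Write $d$ for its metric and $N_R$ for closed $R$-neighbourhoods. A subset $Y\subset G$ is *$m$-Morse* if every $(\lambda,c)$-quasigeodesic with endpoints in $Y$ lies in $N_{m(\lambda,c)}(Y)$. The function $m$ is called a *gauge*. The set $Y$ is *eccentric* if it is Morse and non-hyperbolic and if, for every gauge $m$, all non-hyperbolic $m$-Morse sets $Z\subset Y$ lie within some Hausdorff distance $E(m)<\infty$ of $Y$.

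**Theorem B** (Genevois [G22, Theorem 1.8]). *A subset of $G$ is eccentric if and only if it is at finite Hausdorff distance from a minsquare coset.*

### Previous work

The only proof of these theorems that I know of is the one in [G22], which rests on the theory of quasi-median graphs developed in [G17].

One ingredient has several proofs: $\langle\Lambda\rangle$ is Morse when $\Lambda$ is square-complete. For right-angled Coxeter groups, see Tran [T, Theorem 1.11], Genevois [G19, Proposition 4.9] and, by hierarchical hyperbolicity, Russell–Spriano–Tran [RST, Theorem 7.5]. Cashen–Chu–Tao [CCT] recently characterised the Morse special subgroups of all finite rank Coxeter groups. These criteria concern special subgroups, whereas Theorems A and B also require control of arbitrary Morse subsets.

### What is new

The contribution of this paper is the proof. We keep Genevois's strategy of finding the minimal non-hyperbolic Morse sets, and replace each step by a short direct argument.

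| Step | In [G22] | Here |
|---|---|---|
| Minsquare cosets are Morse | Grids of hyperplanes, cycles of gated subgraphs, Ramsey's theorem | One lemma on prefixes of words (Lemma 1) |
| A non-hyperbolic Morse set coarsely contains a coset of a square subgroup | Gated hulls, a flat rectangle criterion for hyperbolicity, essential products | The same lemma and one explicit quasigeodesic (Lemma 3) |
| It coarsely contains a minsquare coset | "Slabbed subgraphs", repeatedly merged along oriented cycles | A maximal member of a finite family of sets (Proposition 4) |
| Coarsely nested minsquare cosets are coarsely equal | Projections between gated subgraphs, essential hyperplanes | The retraction $G\to\langle\Lambda\rangle$ (Lemma 5) |

The central point is that Lemma 3 has the same neighbourhood radius in its hypothesis and its conclusion. It can therefore be iterated without passing to a convex hull.

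This also gives an explicit constant. Every non-hyperbolic $m$-Morse set contains a minsquare coset in its $K$-neighbourhood, where
$$K=K(m)=\max\{1,\lceil m(7,0)\rceil\}.$$
The corresponding radius in [G22] depends on $\Gamma$ as well as on $m$.

We quote only the normal form theorem and textbook facts about the definition of hyperbolicity. Both are stated in the next section.

## 2. Background

### Normal forms

A *syllable* is a non-trivial element of some $G_v$, and $v$ is its *vertex*. A *shuffle* exchanges two consecutive syllables of a word whose vertices are adjacent. A word is *reduced* unless it has two syllables with the same vertex $v$ such that all syllables between them have vertices adjacent to $v$.

**Normal form theorem** (Green [Gr, Theorem 3.9]). *Every element of $G$ is represented by a reduced word, which is unique up to shuffles.*

A non-reduced word can be shortened by shuffling and then merging two syllables, so the reduced words are exactly the shortest ones. Put $|g|=d(1,g)$, and let $\operatorname{supp} g$ be the set of vertices occurring in a reduced word for $g$. Call $p$ a *prefix* of $g$, written $p\le g$, if $p$ lies on a geodesic from $1$ to $g$. Let $n$ be the largest size of a clique in $\Gamma$. The following facts are immediate.

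* **(N1)** $g\in\langle\Lambda\rangle$ if and only if $\operatorname{supp} g\subset\Lambda$. Hence $\langle\Lambda\rangle$ contains all prefixes of its elements.
* **(N2)** If $|g|>n$, then $\operatorname{supp} g$ contains a non-edge. Indeed, a reduced word on a clique uses each vertex at most once.
* **(N3)** If $u,w$ have joined supports, then $uw=wu$ and $|uw|=|u|+|w|$.
* **(N4)** If $e=\{a,b\}$ is a non-edge, then words alternating between $G_a$ and $G_b$ are reduced. Hence $\langle e\rangle$ has elements of every length.

### Coarse geometry

A *$(\lambda,c)$-quasigeodesic* is a map $\gamma\colon[0,T]\to X$ satisfying
$$|s-t|/\lambda-c\le d(\gamma(s),\gamma(t))\le\lambda|s-t|+c.$$
The Gromov product is $(x|y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$, and we omit $o$ when $o=1$. A set $Y$ is *hyperbolic* if, for some $\delta$,
$$(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta\qquad\text{for all }o,x,y,z\in Y.$$

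We use the following standard invariance property.

* **(I)** Let $Y$ be $m$-Morse, let $\Phi$ be a quasi-isometry of Cayley graphs, and let $Y'$ be within Hausdorff distance $D$ of $\Phi(Y)$. Then $Y'$ is Morse, with gauge depending only on $m$, $D$ and the constants of $\Phi$. Moreover, $Y'$ is hyperbolic if and only if $Y$ is.

For the first assertion, pull a quasigeodesic back by a quasi-inverse and move its endpoints into $Y$. For the second, take an integer $R\ge m(1,0)$. The vertices of $N_R(Y)$ span a connected graph whose path metric differs from $d$ by at most $4R$. Bounded additive errors do not affect hyperbolicity, so $Y$ is hyperbolic exactly when this graph is. For geodesic spaces, hyperbolicity is equivalent to thinness of triangles and is a quasi-isometry invariant [BH, III.H.1.22 and III.H.1.9].

In particular, the usual definitions of hyperbolicity agree for Morse sets, and the choice of finite generating set does not matter.

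## 3. A lemma on prefixes

**Lemma 1.** *For all $x,y,z\in G$ there are $r,u,w\in G$ such that $u$ and $w$ have joined supports and*
$$r\le ru\le x,\qquad r\le rw\le z,\qquad |r|+|u|\ge (x|y)-n,\qquad |r|+|w|\ge (y|z)-n.$$

*Proof.* **Step 1: a longest common prefix $p$ of $x$ and $y$ satisfies $|p|\ge(x|y)-n$.**

Since $(x|y)=|p|+(p^{-1}x|p^{-1}y)$, we may assume in this step that $p=1$. Call a syllable of a reduced word *initial* if its vertex is adjacent to the vertices of all earlier syllables. Let $C$ be the set of vertices $v$ such that reduced words for $x$ and $y$ both have an initial syllable in $G_v$, say $s_v$ and $t_v$. Then $C$ is a clique, and $s_v\ne t_v$ because $p=1$. Shuffle the words into the form $x=(\prod_{v\in C} s_v)x'$ and $y=(\prod_{v\in C} t_v)y'$. Then
$$x^{-1}y=x'^{-1}\cdot\prod_{v\in C}(s_v^{-1}t_v)\cdot y'.$$

We claim that this word, with each $s_v^{-1}t_v$ read as one syllable, is reduced. Its first two blocks have the same vertex sequence as a reduced word for $x^{-1}$. Its last two blocks have the same vertex sequence as a reduced word for $y$. So an offending pair of syllables, with vertex $v$, must have one member in $x'^{-1}$ and the other in $y'$. Then $v$ is adjacent to every vertex of $C$, so $v\notin C$. But the pair gives initial syllables of $x$ and $y$ in $G_v$, so $v\in C$. This contradiction proves the claim.

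Hence $d(x,y)=|x|+|y|-|C|$, and $(x|y)=|C|/2\le n$.

**Step 2.** Let $p$ be a longest common prefix of $x,y$, and let $q$ be one of $y,z$. Choose reduced words $W_1,W_2$ for $y$ that begin with words for $p,q$ respectively. A sequence of shuffles from $W_1$ to $W_2$ identifies their syllable occurrences. Two occurrences that appear in opposite orders in $W_1$ and $W_2$ have adjacent vertices.

Let $I$ and $J$ be the sets of occurrences that make up $p$ and $q$. In $W_2$, all of $I\cap J$ precedes all of $I\setminus J$. So the word for $p$ can be shuffled into the form $ru$, where $r$ consists of $I\cap J$ and $u$ consists of $I\setminus J$. Likewise $q=rw$, where $w$ consists of $J\setminus I$. The element $r$ is the same in both cases, because the two orderings of $I\cap J$ disagree only on commuting pairs.

Finally, $I\setminus J$ precedes $J\setminus I$ in $W_1$ and follows it in $W_2$, so $u$ and $w$ have joined supports. Step 1 gives the two inequalities. ∎

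Step 2 is the argument known as Levi's lemma in the theory of traces; see [DR].

## 4. Minsquare cosets are Morse

**Proposition 2.** *Every minsquare coset is non-hyperbolic and Morse, with gauge depending only on $n$.*

*Proof.* By translation, it suffices to treat $H=\langle\Lambda\rangle$ with $\Lambda$ minsquare. Let $e,f$ be the diagonals of a square in $\Lambda$. If $u\in\langle e\rangle$ and $w\in\langle f\rangle$ have length $k$, then $(u|uw)=(uw|w)=k$ and $(u|w)=0$ by (N3). Since $k$ is arbitrary, $H$ is not hyperbolic.

**Claim.** *If $p$ is a nearest point of $H$ to $x\in G$, then*
$$\min\{(x|y)_p,(y|z)_p\}\le 2n\qquad\text{for all }y\in G,\ z\in H.$$

Translate so that $p=1$. Then $x$ has no non-trivial prefix in $H$. Suppose that both products exceed $2n$, and apply Lemma 1. By (N1) we have $r,w\in H$. Hence $r=1$, $u\le x$ and $|u|,|w|>n$.

By (N2), $\operatorname{supp} w\subset\Lambda$ contains a non-edge. Every non-edge in $\operatorname{supp} u$ forms a square with it, and so lies in $\Lambda$. In a reduced word for $u$, take the first syllable $s$ whose vertex belongs to a non-edge in $\operatorname{supp} u$; there is one by (N2). Then $s\in H$, and all earlier syllables have vertices adjacent to that of $s$. So $s\le u\le x$, a contradiction. This proves the Claim.

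**Contraction.** Let $p,q$ be nearest points of $H$ to $x,y\in G$ respectively. We show that
$$d(x,y)<d(x,H)-2n\quad\Longrightarrow\quad d(p,q)\le4n.\tag{1}$$
The triangle inequality gives $(x|y)_p\ge d(x,p)-d(x,y)>2n$, so $(y|q)_p\le2n$ by the Claim. The Claim also gives $(y|p)_q=\min\{(y|y)_q,(y|p)_q\}\le2n$. Adding, we get $d(p,q)=(y|q)_p+(y|p)_q\le4n$.

**The Morse property.** This follows from (1) by a classical argument (compare [ACGH]), which we include. Let $\gamma\colon[0,T]\to X$ be a $(\lambda,c)$-quasigeodesic with endpoints in $H$. After moving points by at most $1/2$ and increasing $c$ by $1$, we may assume that $\gamma$ takes values in $G$. Put
$$\tau=\lambda(4n+1),\qquad S=\lambda\tau+c,\qquad R=S+2n,$$
and let $x_i=\gamma(\min\{i\tau,T\})$ for $0\le i\le\lceil T/\tau\rceil$. Consecutive $x_i$ are within $S$ of each other, and every point of $\gamma$ is within $S$ of some $x_i$.

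Let $x_{i+1},\dots,x_{j-1}$ be a maximal run of these points outside $N_R(H)$. Then $x_i,x_j\in N_R(H)$, and (1) applies to each consecutive pair from $x_i$ to $x_j$. Therefore
$$(4n+1)(j-i-1)-c\le d(x_i,x_j)\le 2R+4n(j-i).$$
So $j-i\le 2R+c+4n+1$. Thus $\gamma$ lies in a neighbourhood of $H$ whose radius depends only on $\lambda$, $c$ and $n$. ∎

## 5. Finding a minsquare coset

In this section $Y\subset G$ is $m$-Morse, $K=K(m)$, and $Y^+=N_K(Y)$. Thus $Y^+$ contains every $(7,0)$-quasigeodesic with endpoints in $Y$, and in particular every geodesic with endpoints in $Y$.

The next proof follows three sides of a flat rectangle, as in [G22]. It attaches this path to $Y$ at nearest points, a standard device in the study of Morse geodesics.

**Lemma 3.** *Let $e$ be a non-edge joined to $\operatorname{supp} w$, where $|w|\ge8K$. If $g,gw\in Y^+$, then $g\langle e\rangle\subset Y^+$.*

*Proof.* Put $L=|w|$. The elements $h\in\langle e\rangle$ with $2K\le|h|\le L$ form a symmetric generating set of $\langle e\rangle$. Indeed, each syllable $s\in\langle e\rangle$ equals $h^{-1}(hs)$, and by (N4) we can choose $h$ with $|h|=2K$ and $|hs|=2K+1$. By induction on length in these generators, it suffices to show for each such $h$ and every $g\in G$ that
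$$g,\ gw\in Y^+\quad\Longrightarrow\quad gh,\ ghw\in Y^+.$$

By (N3), reduced words for $h$ and $w$ span an isometrically embedded $|h|\times L$ grid with corners $g,gh,ghw,gw$. Let $U$ be the path along three sides of the grid that visits the corners in this order. Each subpath of $U$ has length at most three times the distance between its endpoints. Indeed, a subpath within two adjacent sides is geodesic, and any other has length at most $3L$ and endpoints at least $L$ apart.

Choose $y,y'\in Y$ within $K$ of $g,gw$ respectively, and let $p,p'$ be nearest points of $U$ to $y,y'$. Since $d(g,p)\le2K\le|h|$, the point $p$ lies on the first side of $U$. Likewise $p'$ lies on the last side. So the path
$$\gamma=[y,p]\cup U[p,p']\cup[p',y'],$$
whose outer pieces are geodesics of length at most $K$, passes through $gh$ and $ghw$.

It remains to check that $\gamma$, parametrised by arc length, is a $(7,0)$-quasigeodesic. Consider a subpath of length $\ell$ with endpoints $x,x'$. If it lies in a single piece, then $\ell\le3d(x,x')$. Up to symmetry there are two other cases.

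* Suppose $x\in[y,p]$ and $x'\in U[p,p']$. As $p$ is also a nearest point of $U$ to $x$, we have $d(x,p)\le d(x,x')$, and hence $d(p,x')\le2d(x,x')$. So $\ell\le d(x,p)+3d(p,x')\le7d(x,x')$.
* Suppose $x\in[y,p]$ and $x'\in[p',y']$. Then $d(x,x')\ge L-4K\ge L/2$. So $\ell\le3L+2K\le 7L/2\le 7d(x,x')$. ∎

**Proposition 4.** *If $Y$ is not hyperbolic, then $Y^+$ contains a minsquare coset.*

*Proof.* For each diagonal $e$ of a square of $\Gamma$, put
$$A_e=\{g\in G: g\langle e\rangle\subset Y^+\}.$$
Clearly $A_e\langle e\rangle=A_e\subset Y^+$. If $e,f$ are the diagonals of one square, then Lemma 3, applied with a long $w\in\langle f\rangle$, gives $A_f\subset A_e$. By symmetry,
$$A_e=A_f\quad\text{whenever $e,f$ are the diagonals of a square.}\tag{2}$$

We first show that some $A_e$ is non-empty. Since $Y$ is not hyperbolic, there are $o,x,y,z\in Y$ with
$$\min\{(x|y)_o,(y|z)_o\}>(x|z)_o+8K+2n.$$
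Translate $Y$ so that $o=1$, and take $r,u,w$ from Lemma 1. As $r$ is a common prefix of $x$ and $z$, we have $|r|\le(x|z)$. Hence $|u|,|w|>8K+n$. By (N2) there are non-edges $e\subset\operatorname{supp} u$ and $f\subset\operatorname{supp} w$, and these are the diagonals of a square. The points $r$ and $rw$ lie on a geodesic from $1$ to $z$, so they lie in $Y^+$. Lemma 3 now gives $r\in A_e$.

Among the finitely many non-empty sets $A_e$, choose one, $A$, that is maximal under inclusion. Let $\Lambda$ be the union of all diagonals $e$ with $A_e=A$. Each of them satisfies $A\langle e\rangle=A$, so
$$A\langle\Lambda\rangle=A\subset Y^+.\tag{3}$$

Suppose that a square has diagonals $e,f$ with $e\subset\Lambda$. Then $A\subset A_e$ by (3). Maximality and (2) give $A=A_e=A_f$, so $f\subset\Lambda$. Thus $\Lambda$ is square-complete. It contains a diagonal, hence a square, hence a minsquare subgraph $\Lambda'$. By (3), $g\langle\Lambda'\rangle\subset Y^+$ for any $g\in A$. ∎

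## 6. Proofs of the theorems

**Lemma 5.** *If $P,P'$ are minsquare cosets and $P'\subset N_R(P)$, then $P\subset N_{2R}(P')$.*

*Proof.* Translate so that $P=\langle\Lambda\rangle$ and $P'=g\langle\Lambda'\rangle$. Let $\rho\colon G\to\langle\Lambda\rangle$ be the homomorphism that is the identity on $G_v$ for $v\in\Lambda$ and kills the other vertex groups. It is $1$-Lipschitz and fixes $P$ pointwise. So it moves each point of $P'$ by at most $2R$.

If $e\subset\Lambda'$ is a non-edge, then $g\langle e\rangle\subset P'$ is unbounded, and hence so is its image under $\rho$. This forces $e\subset\Lambda$. So $\Lambda\cap\Lambda'$ contains a square. It is also square-complete, so $\Lambda=\Lambda\cap\Lambda'=\Lambda'$ by minimality. Therefore $\rho(P')=\rho(g)\langle\Lambda\rangle=P$, which gives $P\subset N_{2R}(P')$. ∎

**Proof of Theorem A.** Let $P_1\subset G_1$ be a minsquare coset, and let $\Psi$ be a quasi-inverse of $\Phi$. Write $S\prec T$ if $S\subset N_R(T)$ for some $R$ that depends only on the constants of $\Phi$ and the clique numbers of the two graphs.

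By Proposition 2 and (I), the set $\Phi(P_1)$ is Morse and non-hyperbolic. So Proposition 4 gives a minsquare coset $P_2\prec\Phi(P_1)$. In the same way there is a minsquare coset
$$P_1'\prec\Psi(P_2)\prec P_1.$$
Lemma 5 gives $P_1\prec P_1'\prec\Psi(P_2)$. Applying $\Phi$, we get $\Phi(P_1)\prec P_2$. Thus $\Phi(P_1)$ and $P_2$ are at finite Hausdorff distance, and the bound does not depend on $P_1$. ∎

**Proof of Theorem B.** Suppose that $Y$ is eccentric. By Proposition 4 there is a minsquare coset $P\subset N_K(Y)$ for some $K$. The set $Z=Y\cap N_K(P)$ is within Hausdorff distance $K$ of $P$, so it is Morse and non-hyperbolic by Proposition 2 and (I). By eccentricity, $Y$ is at finite Hausdorff distance from $Z$, and hence from $P$.

Conversely, suppose that $Y$ is within Hausdorff distance $D$ of a minsquare coset $P$. Then $Y$ is Morse and non-hyperbolic by Proposition 2 and (I). Let $Z\subset Y$ be non-hyperbolic and $m$-Morse, and put $K=K(m)$. Proposition 4 gives a minsquare coset
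$$P'\subset N_K(Z)\subset N_{K+D}(P).$$
By Lemma 5,
$$Y\subset N_D(P)\subset N_{2K+3D}(P')\subset N_{3K+3D}(Z).$$
So $Y$ is eccentric, with $E(m)=3K(m)+3D$. ∎
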